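\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Cohomology growth via H\"ormander's estimate]{Cohomology growth of
pseudo-effective line bundles via H\"ormander's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32L10, 32J25, 32W05}
\keywords{Pseudo-effective line bundle, singular metric, multiplier ideal
sheaf, $L^2$ estimate}

\begin{abstract}
We give a short proof of a theorem of Wang and Zhou: if a line bundle $L$ on a
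compact complex $n$-fold $X$ has a metric $h$ with algebraic singularities and
semi-positive curvature, then
$\dim H^q(X,L^k\otimes E\otimes\I(h^k))\leq Ck^{n-q}$ for every holomorphic
vector bundle $E$. H\"ormander's $L^2$ estimate in $\mathbb{C}^n$, used with
Gaussian weights, takes the place of Siu's $\partial\dbar$-formula and
Berndtsson's eigenvalue estimate. Resolution of singularities serves only to
change variables in an integral. The method also covers analytic singularities
with irrational coefficients.
\end{abstract}

\maketitle

\section{Introduction}

High powers of a positive line bundle have no cohomology in positive degree.
Under semi-positivity this fails, and the problem becomes one of growth. On a
compact complex $n$-fold, Siu \cite{Siu84} and Demailly \cite{Dem85} obtained
the bound $o(k^n)$ for the $k$-th power, and Berndtsson \cite{Ber02} found the
sharp order $O(k^{n-q})$ in degree $q$.

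We first fix some terminology. Let $(X,\omega)$ be a compact Hermitian manifold
of dimension $n$, let $E$ be a holomorphic vector bundle on $X$ with a smooth
Hermitian metric, and let $L$ be a holomorphic line bundle. Throughout,
$0\leq q\leq n$.
\begin{itemize}
\item A singular metric on $L$ is written locally as $h=e^{-\varphi}$ with
$\varphi\in L^1_{loc}$. The pair $(L,h)$ is \emph{pseudo-effective} if the
weights $\varphi$ are plurisubharmonic (psh), that is, if $i\Theta_h\geq0$.
\item The \emph{multiplier ideal sheaf} $\I(h)$ consists of the holomorphic
germs $f$ with $|f|^2e^{-\varphi}\in L^1_{loc}$.
\item $L$ is \emph{nef} if it has smooth metrics of curvature
$\geq-\varepsilon\omega$ for all $\varepsilon>0$.
\end{itemize}

Two extensions of Berndtsson's bound have been asked for. We state them in the
Hermitian setting, following \cite{WZ19}.

\begin{que}[Demailly \cite{Dem10}]\label{que D}
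Is $\dim H^q(X,L^k\otimes E)=O(k^{n-q})$ when $L$ is nef?
\end{que}

\begin{que}[Matsumura \cite{Mat14,Mat15}]\label{que M}
Is $\dim H^q(X,L^k\otimes E\otimes\I(h^k))=O(k^{n-q})$ when $(L,h)$ is
pseudo-effective?
\end{que}

Both answers are positive for projective $X$ \cite{Dem10,Mat14}. For arbitrary
$X$, Wang and Zhou \cite{WZ19} settled Question \ref{que M} when $h$ has
algebraic singularities. H.~Wang \cite{Wan18} obtained this for $E$ of rank
one. Recently Qin \cite{Qin26} extended the result to analytic singularities
with irrational coefficients, and answered Question \ref{que D} in Fujiki's
class. Chen, Shao, Wang and Zhou \cite{CSWZ26} answered both questions on
K\"ahler manifolds, with no restriction on the singularities.

In the non-projective case these proofs build on Berndtsson's method. Siu's
$\partial\dbar$-formula \cite{Siu82}, with its torsion terms if $\omega$ is
not K\"ahler, is used to bound the mass of a harmonic form on small balls. In
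\cite{WZ19,Wan18}, and in \cite{Qin26} for singular metrics, this is turned
into a dimension bound by elliptic estimates for a rescaled Laplacian. That
step needs a smooth metric, so the cohomology is first moved to a resolution by
the Leray spectral sequence, as in Bonavero's work \cite{Bon98}. In
\cite{CSWZ26} the weight is regularized instead, and dimensions are counted
using a spectral gap for auxiliary non-holomorphic line bundles.

The aim of this paper is to prove the theorem of Wang and Zhou without these
tools. We stay on $X$ and keep the singular metric. The one substantial
analytic input is H\"ormander's existence theorem in $\mathbb{C}^n$, which we
apply to obtain two estimates.

Let $\HH^q$ be the space of $\dbar$-closed, square integrable $(0,q)$-forms
with values in $L\otimes E$ that are orthogonal to the range of $\dbar$. We
call these forms harmonic. Let $B(x,r)$ denote a geodesic ball. The first
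estimate comes from solving $\dbar v=u$ near $x$ with the extra weight
$e^{-t|z|^2}$, and testing $u$ against $\dbar(e^{-t|z|^2}v)$.

\begin{prop}\label{mass}
There is a constant $C$, depending only on $(X,\omega)$ and $E$, such that for
every pseudo-effective $(L,h)$, every $u\in\HH^q$, and all $x\in X$ and $r>0$,
\begin{align*}
\int_{B(x,r)}|u|^2\,dV\leq Cr^{2q}\int_X|u|^2\,dV.
\end{align*}
\end{prop}

The second estimate comes from writing a harmonic form as a holomorphic \v Cech
cocycle on balls of radius about $r$. For $x$ outside the poles of $h$, define
the local Bergman function
\begin{align*}
\beta_{h,r}(x)=\sup\Big\{|s(x)|^2:\ s\in H^0(B(x,r),L\otimes E),\
\int_{B(x,r)}|s|^2\,dV\leq1\Big\}.
\end{align*}

\begin{thm}\label{dimension}
There are constants $C,r_0>0$, depending only on $(X,\omega)$ and $E$, such
that for every pseudo-effective $(L,h)$ and $0<r\leq r_0$,
\begin{align*}
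\dim H^q(X,L\otimes E\otimes\I(h))\leq Cr^{2q}\int_X\beta_{h,r}\,dV.
\end{align*}
\end{thm}

So far the singularities of $h$ are arbitrary. We apply Theorem
\ref{dimension} to $(L^k,h^k)$ with $r$ of order $k^{-1/2}$. If the
singularities are algebraic, a change of variables and the mean value
inequality show that the integral is $O(k^n)$. This gives the main theorem.

\begin{thm}[{Wang--Zhou \cite[Theorem 1.4]{WZ19}}]\label{main}
Let $X$ be a compact complex manifold of dimension $n$, let $E$ be a
holomorphic vector bundle on $X$, and let $(L,h)$ be a pseudo-effective line
bundle such that $h$ has algebraic singularities. Then there is a constant $C$
such that
\begin{align*}
\dim H^q(X,L^k\otimes E\otimes\I(h^k))\leq Ck^{n-q}
\qquad(0\leq q\leq n,\ k\geq1).
\end{align*}
\end{thm}

A computation in one variable then recovers Qin's extension
\cite[Theorem C]{Qin26} of this bound, and its consequence for Question
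\ref{que D}.

\begin{thm}\label{analytic}
Theorem \ref{main} remains true if $h$ has analytic singularities. If moreover
the pole set of $h$ has dimension $m$, then
$\dim H^q(X,L^k\otimes E)\leq Ck^{n-q}$ for $q>m$.
\end{thm}

Several ingredients are borrowed. For smooth metrics, Proposition \ref{mass} is
due to Berndtsson \cite{Ber02}, with \cite{WZ19} for $E$ of higher rank. For
singular metrics on K\"ahler manifolds it is in \cite[Section 3]{CSWZ26}. The
scale $k^{-1/2}$ and the passage from pointwise bounds to dimensions are also
taken from \cite{Ber02}. The \v Cech--Dolbeault correspondence with $L^2$
bounds is standard; see for instance \cite{Mat18}. Qin \cite{Qin26} uses a
related factorization through holomorphic restrictions for his bounds by the
curvature rank. The use of a resolution in this subject goes back to
\cite{Bon98}. What we add is the proof of Proposition \ref{mass}, and its
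combination with a \v Cech cover of size $r$ in Theorem \ref{dimension}. That
proof is in the spirit of the Gaussian monotonicity formulas of Struwe
\cite{Str88} and Huisken \cite{Hui90}, and of the change of weight used by
Berndtsson and Charpentier \cite{BC00}. We do not reprove the estimates for
non-zero eigenvalues in \cite{Ber02,WZ19}, which Theorem \ref{main} does not
need.

Section \ref{prelim} states the classical results that we use. Proposition
\ref{mass}, Theorem \ref{dimension} and Theorem \ref{main} are proved in
Sections \ref{sec mass}, \ref{sec dimension} and \ref{sec main} respectively.
Section \ref{sec analytic} contains the proof of Theorem \ref{analytic}.

\section{Technical preliminaries}\label{prelim}

We write $\Delta$ for the unit disc and $d\lambda$ for Lebesgue measure. Norms
of forms with values in $L\otimes E$ always include the metric $h$. The $L^2$
norm over $W$ is $\|\cdot\|_W$, and $\|\cdot\|=\|\cdot\|_X$. Until the end of
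Section \ref{sec dimension}, the letter $C$ denotes constants that depend only
on $(X,\omega)$ and $E$, and \emph{not on} $(L,h)$.

\subsection{Algebraic singularities}

\begin{definition}
The metric $h=e^{-\varphi}$ has \emph{analytic singularities} if locally
$\varphi-c\log\sum_{j=1}^N|f_j|^2$ is smooth, for some $c>0$ and some
holomorphic functions $f_j\not\equiv0$. It has \emph{algebraic singularities}
if $c$ can be taken rational.
\end{definition}

We need only the local form of Hironaka's theorem \cite{Hir64,BM97}. Given such
$f_j$ near a point, there are a neighborhood $\Omega$ of the point, a manifold
$\widetilde\Omega$ and a proper modification $\mu:\widetilde\Omega\to\Omega$
with the following property: in suitable coordinates $w$ centered at any point
of $\widetilde\Omega$, the ideal $(f_1\circ\mu,\dots,f_N\circ\mu)$ is generated
by a monomial $w^\alpha$.

\begin{lemma}\label{monomial}
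If $h$ has analytic singularities, there are finitely many holomorphic maps
$\tau$ from neighborhoods of $\overline{\Delta}{}^n$ to $X$ such that the sets
$\tau(\Delta^n)$ cover $X$ and each $\tau$ has the following properties.
\begin{itemize}
\item[(i)] Its image lies in a chart on which $L$ and $E$ are trivial. After a
null set is removed from its domain, its fibers have bounded cardinality.
\item[(ii)] $\varphi\circ\tau=\sum_ja_j\log|w_j|^2+\psi$, with $a_j\geq0$ and
$\psi$ smooth.
\end{itemize}
If the singularities are algebraic, the $a_j$ can be taken to be integers.
\end{lemma}

\begin{proof}
Take for $\tau$ the map $\mu$ in the coordinates $w$, suitably dilated. We have
$f_j\circ\mu=w^\alpha g_j$, where the $g_j$ have no common zero, so (ii) holds
with $a=c\alpha$. Finitely many such maps suffice, since each $\mu$ is proper
and surjective and $X$ is compact. If $c$ is rational with denominator $d$,
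compose $\tau$ with $w\mapsto(w_1^d,\dots,w_n^d)$.
\end{proof}

\subsection{H\"ormander's estimate}

\begin{lemma}[{\cite[Theorem $2.2.1'$]{Hor65}}]\label{hormander}
Let $W\subset\mathbb{C}^n$ be a pseudoconvex open set, $\varphi$ a psh function
on $W$, $t>0$ and $p\geq1$. Let $u$ be a $\dbar$-closed $(0,p)$-form for which
the right-hand side below is finite. Then $\dbar v=u$ has a solution with
\begin{align*}
\int_W|v|^2e^{-\varphi-t|z|^2}d\lambda\leq
\frac{1}{pt}\int_W|u|^2e^{-\varphi-t|z|^2}d\lambda.
\end{align*}
Here the forms $d\bar z_J$, with $J$ increasing, are orthonormal.
\end{lemma}

The factor $1/p$ matters: it produces the exponent in Proposition \ref{mass}.

For each $x\in X$, choose coordinates $z$ centered at $x$ and a holomorphic
frame of $E$ such that the $d\bar z_j$ and the frame are orthonormal at $x$. We
obtain them from a fixed finite atlas by affine changes of coordinates and
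constant changes of frame, so all bounds are uniform in $x$. Normalize the
Riemannian metric and $dV$ by constant factors so that they are Euclidean at
$z=0$, and put $U(x,\rho)=\{|z|<\rho\}$. There is $R\in(0,1]$ such that, for
all $x$ and $\rho\leq R$,
\begin{align}\label{balls}
U(x,\rho/2)\subset B(x,\rho)\subset U(x,2\rho),
\end{align}
and on $U(x,\rho)$ the volume form and the norms of $E$-valued forms differ
from the Euclidean ones by a factor at most $1+C\rho$.

Let $(L,h)$ be pseudo-effective. Since $L$ is trivial on a ball, we may apply
Lemma \ref{hormander} to each component in the frame of $E$. Thus, if
$W\subset U(x,\rho)$ is Stein, $\rho\leq R$ and $p\geq1$, every $\dbar$-closed
$L^2$ form $u$ of type $(0,p)$ on $W$ with values in $L\otimes E$ can be
written as $u=\dbar v$ with
\begin{align}\label{H}
\int_W|v|^2e^{-t|z|^2}dV\leq\frac{1+C\rho}{pt}\int_W|u|^2e^{-t|z|^2}dV.
\end{align}

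\subsection{Harmonic representatives}

We recall the standard isomorphism
\begin{align}\label{hodge}
\HH^q\simeq H^q(X,L\otimes E\otimes\I(h)).
\end{align}
By \eqref{H}, the sheaves of $(0,p)$-forms $v$ such that $v$ and $\dbar v$ are
locally $L^2$ form a fine resolution of $\mathcal{O}(L\otimes E)\otimes\I(h)$.
So the right-hand side of \eqref{hodge} is the kernel of $\dbar$ in $L^2$
modulo its range. This quotient has finite dimension, by the coherence of
$\I(h)$ \cite{Nad90} and the Cartan--Serre theorem. A closed operator whose
range has finite codimension has closed range, and \eqref{hodge} follows.

\section{Local mass of harmonic forms}\label{sec mass}

\begin{proof}[Proof of Proposition \ref{mass}]
We may assume that $q\geq1$ and $\|u\|=1$. In the coordinates centered at $x$,
put
\begin{align*}
G(t)=\int_{U(x,R)}|u|^2e^{-t|z|^2}dV,\quad\text{so that}\quad
-G'(t)=\int_{U(x,R)}|z|^2|u|^2e^{-t|z|^2}dV.
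\end{align*}
We shall show that $t^qG(t)\leq C$ for $t\geq t_0:=(2/R)^4$.

Fix such a $t$ and set $\rho=t^{-1/4}$. Let $v$ be the solution of $\dbar v=u$
on $U(x,2\rho)$ given by \eqref{H}. The truncated Gaussian
\begin{align*}
\eta=\max\big(e^{-t|z|^2}-e^{-\sqrt t},\,0\big)
\end{align*}
is Lipschitz, is supported in $\{|z|\leq\rho\}$, and satisfies
$|\dbar\eta|\leq(1+C\rho)\,t|z|e^{-t|z|^2}$. Extend $\eta v$ by zero to $X$.
Since $u$ is harmonic, it is orthogonal to
$\dbar(\eta v)=\eta u+\dbar\eta\wedge v$. By the Cauchy--Schwarz inequality and
\eqref{H},
\begin{align*}
G-e^{-\sqrt t}\leq\int\eta|u|^2dV
&\leq\int|\dbar\eta|\,|u|\,|v|\,dV\\
&\leq(1+C\rho)\,t\,(-G')^{1/2}\Big(\frac{G}{qt}\Big)^{1/2}
\leq\frac G2+(1+C\rho)^2\,\frac{-tG'}{2q}.
\end{align*}
Rearranging, and using $(1+C\rho)^{-2}\geq1-2C\rho$, we get
\begin{align*}
tG'+qG\leq Ct^{-1/4}G+2qe^{-\sqrt t}.
\end{align*}
In terms of $Y(t)=t^qG(t)$ this reads
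\begin{align*}
Y'\leq Ct^{-5/4}\,Y+2q\,t^{q-1}e^{-\sqrt t}.
\end{align*}
Both $t^{-5/4}$ and $t^{q-1}e^{-\sqrt t}$ are integrable on $[t_0,\infty)$, and
$Y(t_0)\leq t_0^q$. Hence $Y\leq C$ by Gronwall's lemma.

If $r^{-2}\geq t_0$, then $B(x,r)\subset U(x,2r)\subset U(x,R)$, and so
\begin{align*}
\|u\|^2_{B(x,r)}\leq e^4G(r^{-2})\leq Cr^{2q}.
\end{align*}
For larger $r$ the estimate follows from $\|u\|=1$.
\end{proof}

\section{Proof of Theorem \ref{dimension}}\label{sec dimension}

The function $\beta_{h,r}$ is measurable, because locally
$e^{\varphi}\beta_{h,r}$ is upper semicontinuous by Montel's theorem and
Fatou's lemma. Let $r\leq r_0:=R/12$. We shall construct a linear map $T$ from
$\HH^q$ to the smooth $L\otimes E$-valued $(0,q)$-forms such that, for all $x$
outside the poles of $h$,
\begin{align}\label{T}
\|u\|\leq\|Tu\|,\qquad |Tu(x)|^2\leq C\beta_{h,r}(x)\,\|u\|^2_{B(x,14r)}.
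\end{align}

This implies the theorem. Indeed, by Proposition \ref{mass} the linear map
$u\mapsto Tu(x)$ has squared norm at most $Cr^{2q}\beta_{h,r}(x)$. Its rank is
at most $\binom nq\operatorname{rank}E$, so its squared Hilbert--Schmidt norm
has a bound of the same form. For an orthonormal basis $(u_j)$ of $\HH^q$ we
obtain
\begin{align*}
\dim\HH^q\leq\sum_j\|Tu_j\|^2=\int_X\sum_j|Tu_j(x)|^2\,dV
\leq Cr^{2q}\int_X\beta_{h,r}\,dV,
\end{align*}
and we conclude by \eqref{hodge}. It remains to construct $T$.

\medskip\noindent\emph{The cover.}
Let $(x_i)$ be a maximal family of points at mutual distances $\geq r$. The
balls $B(x_i,r)$ cover $X$. The balls $B(x_i,r/2)$ are disjoint, so each point
lies in at most $C$ of the balls $B(x_i,2r)$. Hence there is a smooth partition
of unity $(\chi_i)$ with $\supp\chi_i\subset B(x_i,2r)$ and $|d\chi_i|\leq C/r$.
Put $U_i=U(x_i,6r)$. By \eqref{balls},
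\begin{align}\label{inclusion}
B(x,r)\subset U_i\subset B(x,14r)\qquad\text{for }x\in\supp\chi_i.
\end{align}
For $I=(i_0,\dots,i_p)$, the set $U_I=U_{i_0}\cap\dots\cap U_{i_p}$ is Stein,
being a finite intersection of Stein open sets. Let $K$ send a $\dbar$-closed
$L^2$ form $f$ of positive degree on $U_I$ to the solution of $\dbar v=f$ of
least norm. Then $K$ is linear, and $\|K\|\leq Cr$ by \eqref{H} with
$t=r^{-2}$.

\medskip\noindent\emph{From forms to cocycles.}
Let $\delta$ be the \v Cech differential of the cover $(U_i)$. For
$u\in\HH^q$, define
\begin{align*}
c^0=(u|_{U_i})_i,\qquad c^{p+1}=\delta Kc^p\quad(0\leq p<q).
\end{align*}
By induction, $c^p$ is a $p$-cocycle of $\dbar$-closed $(0,q-p)$-forms, since
$\delta^2=0$ and $\dbar c^{p+1}=\delta c^p=0$. The same induction gives
\begin{align}\label{cocycle}
\|c^p_I\|_{U_I}\leq Cr^p\max_{i\in I}\|u\|_{U_i}.
\end{align}
The components of $c^q$ are holomorphic sections of $L\otimes E$.

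\medskip\noindent\emph{From cocycles to forms.}
For a $p$-cochain $c$ of forms, define a global form by
\begin{align*}
Sc=\sum_{I=(i_0,\dots,i_p)}\chi_{i_0}\,\dbar\chi_{i_1}\wedge\dots\wedge
\dbar\chi_{i_p}\wedge c_I,
\end{align*}
and set $Tu=Sc^q$. In the expansion of $S\delta c$, the terms that omit an
index other than the first sum to zero, because $\sum\dbar\chi_i=0$. As
$\sum\chi_i=1$, what remains is
$\sum_I\dbar\chi_{i_0}\wedge\dots\wedge\dbar\chi_{i_p}\wedge c_I$. Therefore
\begin{align*}
\dbar Sc=S\delta c+(-1)^pS\dbar c.
\end{align*}
Taking $c=Kc^p$, we see that $Sc^{p+1}+(-1)^pSc^p$ lies in the range of
$\dbar$, and so is orthogonal to $u$. Since $Sc^0=u$, it follows that
$\langle Tu,u\rangle=\pm\|u\|^2$. This gives the first inequality in \eqref{T}.

A multi-index $I$ contributes to $Tu(x)$ only if $x\in\supp\chi_i$ for all
$i\in I$. There are at most $C$ such $I$, and for each of them
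$B(x,r)\subset U_I$ by \eqref{inclusion}. Taking the maximum over these $I$,
and using \eqref{cocycle} and \eqref{inclusion}, we get
\begin{align*}
|Tu(x)|^2\leq Cr^{-2q}\beta_{h,r}(x)\max_I\|c^q_I\|^2_{U_I}
\leq C\beta_{h,r}(x)\,\|u\|^2_{B(x,14r)}.
\end{align*}
This is the second inequality in \eqref{T}.\qed

\section{Proof of Theorem \ref{main}}\label{sec main}

Choose smooth Hermitian metrics on $X$ and $E$. From now on constants may
depend on $(L,h)$, but not on $k$. Put $r=r_0/\sqrt k$ and
$\beta_k=\beta_{h^k,r}$. By Theorem \ref{dimension} applied to $(L^k,h^k)$, it
suffices to show that $\int_X\beta_k\,dV\leq Ck^n$. By the change of variables
formula, this will follow if
\begin{align}\label{goal}
\int_{\Delta^n}\beta_k(\tau(y))\,|J(y)|^2\,d\lambda(y)\leq Ck^n
\end{align}
for each map $\tau$ of Lemma \ref{monomial}, where $J$ is the complex Jacobian
determinant of $\tau$.

Let $y\in\Delta^n$ have non-zero coordinates. Put $\sigma=\varepsilon/\sqrt k$,
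and let $P$ be the polydisc of center $y$ and radius $3\sigma$. The map $\tau$
is Lipschitz near $\overline{\Delta}{}^n$. So for $\varepsilon>0$ small,
independently of $y$ and $k$, the polydisc $P$ stays in a fixed compact subset
of the domain of $\tau$, and $\tau(P)\subset B(\tau(y),r)$. By Taylor's formula
there is a complex affine function $\ell$ with
$|k\psi-2\operatorname{Re}\ell|\leq Ck\sigma^2\leq C$ on $P$.

Let $s$ be a holomorphic section of $L^k\otimes E$ on $B(\tau(y),r)$ of $L^2$
norm at most one. In the given trivializations, $g=(s\circ\tau)Je^{-\ell}$ is a
vector-valued holomorphic function on $P$. By Lemma \ref{monomial} (ii),
\begin{align}\label{compare}
|s(\tau(w))|^2_{h^k}\,|J(w)|^2\asymp|g(w)|^2\prod_j|w_j|^{-2ka_j}
\qquad\text{on }P,
\end{align}
with constants independent of $k$, $y$ and $s$. By Lemma \ref{monomial} (i) and
a change of variables,
\begin{align}\label{integral}
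\int_P|g|^2\prod_j|w_j|^{-2ka_j}\,d\lambda\leq C.
\end{align}

As the singularities are algebraic, we may take the $a_j$ to be integers. Then
$g/w^{ka}$ is meromorphic and square integrable on $P$, hence holomorphic. By
the mean value inequality, its squared norm at $y$ is at most $C\sigma^{-2n}$.
Using \eqref{compare} at $w=y$ and taking the supremum over $s$, we obtain
\begin{align*}
\beta_k(\tau(y))\,|J(y)|^2\leq Ck^n.
\end{align*}
This proves \eqref{goal}, and with it Theorem \ref{main}.\qed

\section{Analytic singularities and Question \ref{que D}}\label{sec analytic}

Rationality was used only in the last paragraph of Section \ref{sec main}. For
real exponents, the following lemma replaces the mean value inequality.

\begin{lemma}\label{one variable}
For $b\geq0$ and $\sigma>0$ there is a function $\kappa>0$ on
$\Delta\setminus\{0\}$ with $\int_\Delta\kappa\,d\lambda\leq\sigma^{-2}+4/3$
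such that
\begin{align*}
|g(y)|^2|y|^{-2b}\leq\kappa(y)\int_{|w-y|<3\sigma}|g|^2|w|^{-2b}\,d\lambda
\end{align*}
whenever $0<|y|<1$ and $g$ is holomorphic on $\{|w-y|<3\sigma\}$.
\end{lemma}

\begin{proof}
If $|y|\geq\sigma$, then $w^{-b}$ has a holomorphic branch on
$\{|w-y|<\sigma\}$, and we take $\kappa(y)=1/(\pi\sigma^2)$.

If $|y|<\sigma$, the domain of integration contains $D=\{|w|<2\sigma\}$. We may
assume that the integral is finite. The monomials $w^\nu$ are orthogonal on
circles around $0$, so only those with $\nu>b-1$ occur in the Taylor series of
$g$. By the Cauchy--Schwarz inequality we can take
\begin{align*}
\kappa(y)=\sum_{\nu>b-1}\frac{|y|^{2(\nu-b)}}{\int_D|w|^{2(\nu-b)}\,d\lambda}.
\end{align*}
Its integral over $\{|y|<\sigma\}$ is
$\sum_{\nu>b-1}4^{-(\nu-b+1)}\leq4/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Follow Section \ref{sec main} up to \eqref{integral}. Then apply Lemma
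\ref{one variable} in each variable in turn, with $b=ka_j$, and call the
resulting functions $\kappa_j$. By \eqref{compare} and \eqref{integral},
\begin{align*}
\beta_k(\tau(y))\,|J(y)|^2\leq C\prod_j\kappa_j(y_j).
\end{align*}
The integral of the right-hand side over $\Delta^n$ is at most
$C(\sigma^{-2}+4/3)^n\leq Ck^n$. This is \eqref{goal}, so the first assertion
holds.

The coherent sheaf $\mathcal{O}_X/\I(h^k)$ is supported in the pole set of $h$.
A coherent sheaf has no cohomology in degrees above the dimension of its
support \cite[Chapter IX]{Dem12}. Hence the map
\begin{align*}
H^q(X,L^k\otimes E\otimes\I(h^k))\longrightarrow H^q(X,L^k\otimes E)
\end{align*}
is surjective for $q>m$, and the second assertion follows.
\end{proof}

\end{document}
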